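\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\ex}{\mathfrak e}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Existence for an inverse spectral problem in the plane:\\ causality and the number of states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
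\noindent Let $\Omega\subset\R^2$ be a smooth, bounded, simply connected domain. We determine which sequences $(\lambda_j,\psi_j)$ are the eigenvalues and the boundary values of the normalized eigenfunctions of a Neumann operator $-\Delta+V$, where $V$ is real, sufficiently regular and supported in $\overline\Omega$. Three necessary conditions are convex in the spectral measure: a bound on the Weyl function away from the spectrum, finite speed of propagation between boundary points, and the existence and decay of Isozaki's high energy limit. We show that for every sequence satisfying them, a regularized count of the $\lambda_j$ is a non-negative integer or $+\infty$. This count vanishes if and only if the sequence comes from a potential. No smallness is assumed.
\end{abstract}

\noindent{\bf Keywords:} Inverse spectral problem, characterization of spectral data, Gel'fand--Levitan theory, causality, Schr\"odinger operator

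\section{Introduction}

This paper is about the existence problem of inverse spectral theory in two variables. One is given a sequence of real numbers and a sequence of functions on the boundary of a domain, and has to decide whether they are the boundary spectral data of some operator $-\Delta+V$.

On an interval, the theorem of I.M.~Gel'fand and B.M.~Levitan \cite{GL,LG} says that the data are free, apart from their asymptotic behaviour. In several variables the situation is the opposite one. O.~Kavian, Y.~Kian and E.~Soccorsi \cite{KKS} proved that the asymptotic behaviour of the data determines the potential, and therefore all the remaining data. So the data obey strong compatibility relations. We show that in the plane these relations reduce to the finite speed of propagation, once the eigenvalues have been counted correctly.

\subsection{The spectral data}

Let $\Omega\subset\R^2$ be bounded and simply connected, with smooth boundary $\Gamma$. We write $\widehat V(\xi)=\int V(x)e^{-i\xi\cdot x}dx$. Fix $\nu>3$, and let $\mathcal P_\nu$ be the set of real continuous functions $V$ on $\R^2$, supported in $\overline\Omega$, such that $|\widehat V(\xi)|\le C(1+|\xi|)^{-\nu}$ for some $C$. This set contains $C^m_c(\Omega;\R)$ for $m\ge\nu$.

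Let $A_V$ be the Neumann realization of $-\Delta+V$ in $\Omega$. Its {\it boundary spectral data} are the sequence $(\lambda_j,\psi_j)_{j\ge1}$ formed by its eigenvalues and by the traces on $\Gamma$ of a real orthonormal basis of eigenfunctions. The data of $A_0$ are denoted by $(\lambda_j^0,\psi_j^0)$. All pairings $\langle\cdot,\cdot\rangle$ in this paper are bilinear.

By a {\it candidate} we mean any non-decreasing real sequence $\lambda_j\to+\infty$, together with real functions $\psi_j\in L^2(\Gamma)$, such that $\sum_j|\langle g,\psi_j\rangle|^2/(1+|\lambda_j|)<\infty$ for all $g\in L^2(\Gamma)$. We set
$$N(\lambda)=\sum_j\frac{\psi_j\otimes\psi_j}{\lambda_j-\lambda},\qquad
N_0(\lambda)=\sum_j\frac{\psi^0_j\otimes\psi^0_j}{\lambda^0_j-\lambda},\qquad D(\lambda)=N_0(\lambda)-N(\lambda).$$
Let $P(\lambda)g$ be the solution of $(\Delta+\lambda)u=0$ in $\Omega$ with $\partial_{\bf n}u=g$. With $\|\cdot\|$ the norm of $L^2(\Omega)$, we have $\|P(\lambda)g\|^2=\sum_j|\langle g,\psi_j^0\rangle|^2|\lambda_j^0-\lambda|^{-2}$.

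For a unit vector $\omega$, let $\omega^\perp$ be its rotation by $\pi/2$. For $b\in\R$ and $\lambda\notin[b^2,\infty)$ put
\begin{equation}\label{zeta}
p_b=\sqrt{\lambda-b^2},\quad \Im p_b>0,\qquad \zeta_b=p_b\,\omega+b\,\omega^\perp,\qquad e_\zeta(x)=e^{i\zeta\cdot x}.
\end{equation}
Following H.~Isozaki \cite{Is} and \cite[\S3]{KKS}, define
$$S(\omega,b,s)=\langle D(\lambda)\,\partial_{\bf n}e_{\zeta_b},\,\partial_{\bf n}e_{-\zeta_{-b}}\rangle,\qquad\lambda=(s+i)^2,\quad s>0 .$$
We consider three conditions on a candidate.

\begin{itemize}
\item[(H1)] {\it Size.} There is $M\ge1$ such that $\lambda_1>-M$ and, whenever $\dist(\lambda,[0,\infty))\ge M$,
$$|\langle D(\lambda)g,g'\rangle|\le M\,\|P(\lambda)g\|\,\|P(\lambda)g'\|,\qquad g,g'\in L^2(\Gamma).$$
\item[(H2)] {\it Causality.} If the supports of $g,g'\in L^2(\Gamma)$ are at Euclidean distance at least $d$, then, in the sense of distributions,
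$$\sum_j\cos(t\sqrt{\lambda_j})\,\langle g,\psi_j\rangle\langle g',\psi_j\rangle=0\qquad\mbox{for }|t|<d.$$
\item[(H3)] {\it High energy limit.} There is a function $c$ on $\R^2$, with $|c(\xi)|\le C(1+|\xi|)^{-\nu}$, such that $S(\omega,b,s)\to c(-2b\,\omega^\perp)$ as $s\to+\infty$, for all $\omega$ and $b$.
\end{itemize}

Each condition defines a convex set of measures $\sum_j\delta_{\lambda_j}\psi_j\otimes\psi_j$. None of them refers to a potential. In particular we do not assume that $c$ is the Fourier transform of a compactly supported function.

\subsection{Main results}

We define the {\it excess} of a candidate by
\begin{equation}\label{excess}
\ex=\lim_{t\to0^+}\Big(\sum_je^{-t\lambda_j}-\sum_je^{-t\lambda_j^0}\Big)+\frac{\Re c(0)}{4\pi}.
\end{equation}

\begin{theorem}\label{T1}
If a candidate satisfies (H1)--(H3), then the limit \eqref{excess} exists and $\ex\in\{0,1,2,\dots\}\cup\{+\infty\}$.
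\end{theorem}

\begin{theorem}\label{T2}
A candidate is the sequence of boundary spectral data of a potential $V\in\mathcal P_\nu$ if and only if it satisfies (H1)--(H3) and $\ex=0$. In that case $\widehat V=c$.
\end{theorem}

Thus, among causal data with a given value of $c(0)$, those of Schr\"odinger operators are the ones with the least possible number of states. Requiring (H3) for every $\nu$ characterizes the data of smooth potentials supported in $\overline\Omega$.

The condition $\ex=0$ has a familiar form. Suppose that $\lambda_j-\lambda_j^0$ is bounded and has Ces\`aro limit $m$. Summation by parts and Weyl's law give $4\pi\ex=\Re c(0)-m|\Omega|$. So $\ex=0$ says that the mean shift of the eigenvalues is the mean value of the potential predicted by Isozaki's formula. It cannot be omitted. Adding $n$ pairs with $\psi=0$ to the data of a potential gives $\ex=n$. Merging the data of two potentials, with all the $\psi_j$ divided by $\sqrt2$, gives $\ex=\infty$. Both operations preserve (H1)--(H3).

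For bounded non-local perturbations, the size condition and the count are automatic.

\begin{corollary}\label{C1}
Let $K$ be a bounded, real, symmetric operator on $L^2(\Omega)$. If the boundary spectral data of $A_0+K$ satisfy (H2) and (H3), they are those of a local potential in $\mathcal P_\nu$. In particular, if $K$ is the sum of $V\in\mathcal P_\nu$ and a compact operator, these data satisfy (H2) if and only if they are data of $A_V$.
\end{corollary}

For instance, moving a single eigenvalue of $A_V$ destroys (H2) and preserves all the other conditions.

The restriction $\nu>3$ comes from Sections \ref{S5} and \ref{S6}, whose methods are two-dimensional. We do not treat potentials which are merely bounded.

\subsection{Earlier work on uniqueness and existence}

Uniqueness in the multidimensional Borg--Levinson problem is due to A.~Nachman, J.~Sylvester and G.~Uhlmann \cite{NSU} and to R.G.~Novikov \cite{No88}. Isozaki \cite{Is} showed that finitely many pairs may be omitted, and \cite{CS,KKS} that asymptotic data suffice. Recent results with incomplete or sparse data are in \cite{CMS,FK}. All these theorems start from data which are known to come from a potential.

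The existence problem has mostly been studied for scattering data. L.D.~Faddeev \cite{Fa} introduced directional Green functions and found that locality of the potential is expressed by the analyticity of generalized amplitudes; see also \cite{Ne,We}. The $\bar\partial$ method led to characterizations of generalized scattering data \cite{NA,BC,HN} and, in the plane, to a theory at fixed energy \cite{GM,No92,GN}. These conditions bear on generalized amplitudes, which are obtained from the physical ones by solving integral equations. The closest result on a bounded domain is that of M.~Belishev and A.~Vakulenko \cite{BV}. They characterize the response operator of the wave equation with a potential, through properties of the operators that the boundary control method builds from it. To our knowledge, no characterization was available in the plane whose compatibility conditions are linear in the data.

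The idea that causality and unitarity can replace the Schr\"odinger equation comes from dispersion theory \cite{Kh,BGKT}. The excess counts additional states of the kind found by Castillejo, Dalitz and Dyson \cite{CDD}, and $\ex=0$ is a form of Levinson's theorem.

We use Faddeev's Green function and dispersion relation, the $\bar\partial$ reconstruction of \cite{GM,No92} with the residue argument of A.P.~Veselov and S.P.~Novikov \cite{VN}, and the quadratic phases of A.L.~Bukhgeim \cite{Bu}; see also \cite{NS}. The new steps are the identification of $\ex$ with the number of Faddeev's exceptional points, and a continuation argument in the energy which shows that the reconstructed potential does not depend on it.

\medskip
Section \ref{S2} attaches an abstract operator to a candidate. Section \ref{S3} expresses $\ex$ as a winding number. Section \ref{S4} uses causality to construct and estimate Faddeev's solutions. Section \ref{S5} produces a potential $V_\lambda$ at each large complex energy $\lambda$. In Section \ref{S6} we show that $V_\lambda$ is independent of $\lambda$ and prove the main results.

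\section{Notations and preliminary results}\label{S2}

From now on, until \S\ref{S62}, we fix a candidate satisfying (H1)--(H3). We put
$$L=8M,\qquad \lambda_*=-2L,\qquad \Pi=\{\lambda:\ \dist(\lambda,[0,\infty))<L\}.$$
The set $\{\lambda_j\}\cup\{\lambda_j^0\}$ is called the spectra, and $\delta(\lambda)$ is the distance from $\lambda$ to it. The symbol $\B$ denotes a disc containing $\overline\Omega$. For an operator, $\|\cdot\|$ is its norm on $L^2(\Omega)$ unless another space is specified.

Let $H=H^1(\Omega)$. Its dual $H'$ consists of the elements of $H^{-1}(\R^2)$ supported in $\overline\Omega$. Let $\gamma:H\to H^{1/2}(\Gamma)$ be the trace, and define $Q_0(\lambda):H\to H'$ by $\langle Q_0(\lambda)u,v\rangle=\int_\Omega(\nabla u\cdot\nabla v-\lambda uv)$. With $R_N=Q_0^{-1}$ and ${}^T$ denoting transposition, we have $P=R_N\gamma^T$ and $N_0=\gamma P$. We write
$$Z_\lambda=\{u\in H:\ (\Delta+\lambda)u=0\mbox{ in }\Omega\}.$$

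The norm $\|u\|_\sigma^2=\|\nabla u\|^2+\sigma^2\|u\|^2$, $\sigma\ge1$, induces quotient and dual norms on $H^{\pm1/2}(\Gamma)$ and $H'$. We call them the $\sigma$-norms. In these norms $N_0(-\sigma^2)$ is the Riesz isomorphism and, regarding $P$ as an operator into $L^2(\Omega)$,
\begin{equation}\label{P}
\begin{gathered}
P(\lambda)=\big(1+(\lambda+\sigma^2)R_N(\lambda)\big)P(-\sigma^2),\qquad \|P(-\sigma^2)\|\le1/\sigma,\\
\|P(-\sigma^2)\|_{HS}^2=\tr\,(R_N-R_D)(-\sigma^2)\le C/\sigma .
\end{gathered}
\end{equation}
Here $R_D$ is the Dirichlet resolvent. The last bound holds because the Neumann and Dirichlet heat traces differ by $O(1+t^{-1/2})$.

\subsection{A model for the candidate}

\begin{lemma}\label{model}
(a) We have
$$|\langle D(\lambda)g,g'\rangle|\le C(1+|\lambda|)^2\big(1+\delta(\lambda)^{-1}\big)\|P(\lambda_*)g\|\,\|P(\lambda_*)g'\| .$$
Hence $D(\lambda):H^{-1/2}\to H^{1/2}$ is of trace class, with trace norm $O((1+|\lambda|)^2(1+\delta^{-1}))$.

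(b) There is an affine function $B(\lambda)$, with values in the compact operators $H\to H'$, symmetric, and real for real $\lambda$, with the following properties. The pencil $Q=Q_0+B$ is equivalent to the direct sum of an identity operator and ${\rm diag}(\lambda_j-\lambda)$. The corresponding eigenvectors have traces $\psi_j$, and $\gamma Q^{-1}\gamma^T=N$.
\end{lemma}

\begin{proof}
(a) Apply Cauchy's formula to $D$ on the circle $|\lambda-\lambda_*|=1$ and use (H1). Since $\langle N_0'(\lambda_*)g,\bar g\rangle=\|P(\lambda_*)g\|^2$, we obtain
$$\sum_j\frac{|\langle g,\psi_j\rangle|^2}{(\lambda_j-\lambda_*)^2}=\langle N'(\lambda_*)g,\bar g\rangle\le C\|P(\lambda_*)g\|^2 .$$
This bounds $N(\lambda)-N(\lambda_*)$ as stated. The same holds for $N_0$, and (H1) bounds $D(\lambda_*)$. The trace norm estimate follows from \eqref{P}.

(b) Let $\mathcal V$ be the space of sequences with norm $(\sum(\lambda_j-\lambda_*)|y_j|^2)^{1/2}$, and put $\tilde\gamma y=\sum y_j\psi_j$. By (H1) and \eqref{P}, $D(\lambda_*)$ has norm less than $1$ in the $\sigma$-norms with $\sigma^2=-\lambda_*$. So $N(\lambda_*)=\tilde\gamma\tilde\gamma^*$ is an isomorphism, and $\tilde\gamma$ is bounded from $\mathcal V$ onto $H^{1/2}$. Set
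$$Q(\lambda_*)=Q_0(\lambda_*)+\gamma^T\big(N(\lambda_*)^{-1}-N_0(\lambda_*)^{-1}\big)\gamma .$$
This is a scalar product for which $H=H_0^1\oplus Z_{\lambda_*}$ is an orthogonal sum. Define $J:H\to\mathcal V$ as follows. On $H_0^1$ it is any real coisometry onto $\ker\tilde\gamma$. For $u\in Z_{\lambda_*}$, $Ju$ is the element of least norm with $\tilde\gamma Ju=\gamma u$. Then $J$ is a coisometry and $\tilde\gamma J=\gamma$. Put
$$\langle Q(\lambda)u,v\rangle=\langle Q(\lambda_*)u,v\rangle-(\lambda-\lambda_*)\sum_j(Ju)_j(Jv)_j .$$
On $H\simeq\ker J\oplus\mathcal V$ this is the required direct sum. The operator $Q-Q_0$ is compact by (a) and because $\lambda_j\to\infty$.
\end{proof}

\subsection{Green operators}

A {\it Green operator} at the energy $\lambda$ is a bounded operator $G:H'\to H$ such that $(-\Delta-\lambda)Gh=h$ and $(-\Delta-\lambda)G^Th=h$ in $\Omega$, for all $h\in H'$. These operators form a convex set. The difference of two of them maps $H'$ into $Z_\lambda$, and its value at $h$ depends only on the restriction of $h$ to $Z_\lambda$.

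We call $G$ {\it admissible} if $1+GB(\lambda)$ is invertible, and then we put $T_G=B(1+GB)^{-1}$. Only the bilinear form of $T_G$ on $Z_\lambda\times Z_\lambda$ will matter. Off the spectra $R_N$ is admissible and $T_{R_N}=Q_0-Q_0Q^{-1}Q_0$, so that
\begin{equation}\label{TN}
\langle T_{R_N}Pg,Pg'\rangle=\langle Dg,g'\rangle .
\end{equation}

\begin{lemma}\label{transfer}
Let $G$ be admissible and let $G'$ be another Green operator at $\lambda$.

(a) The form of $T_G$ on $Z_\lambda\times Z_\lambda$ determines whether $G'$ is admissible and, if it is, the form of $T_{G'}$.

(b) Let $|\cdot|_1$ and $|\cdot|_2$ be continuous norms on $H$, and let $|\cdot|_2^*$ be dual to $|\cdot|_2$. Assume that $|\langle T_Gu,v\rangle|\le m|u|_1|v|_2$ on $Z_\lambda\times Z_\lambda$, that $|(G'-G)h|_1\le\eta|h|_2^*$, and that $m\eta\le1/2$. Then $G'$ is admissible, and the forms of $T_{G'}$ and $T_{G'}-T_G$ are bounded by $2m$ and $2m^2\eta$.
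\end{lemma}

\begin{proof}
With $Y=(G'-G)T_G$ we have
\begin{equation}\label{fact}
1+G'B=(1+Y)(1+GB),\qquad T_{G'}=T_G(1+Y)^{-1}.
\end{equation}
The operator $Y$ is compact, its range lies in $Z_\lambda$, and its restriction to $Z_\lambda$ depends only on the form of $T_G$. This proves (a). In (b), the Hahn--Banach theorem gives $|Yu|_1\le m\eta|u|_1$ on $Z_\lambda$, and the assertions follow.
\end{proof}

The same definitions apply with $B(\lambda)$ replaced by a bounded complex potential $V$. We write $B(\lambda)\sim V$ if some $G$ is admissible for both and gives the same form. By Lemma \ref{transfer}(a), they then have the same admissible operators and the same forms.

Let $R_0(k^2)$, $\Im k\ge0$, $k\ne0$, be the free resolvent on $\R^2$, with kernel $\frac i4H_0^{(1)}(k|x-y|)$. For $\Re k\ge1$ and $|\Im k|\le1$, let $G_0(k^2)$ have kernel $-\frac14Y_0(k|x-y|)$. With $\omega_\phi=(\cos\phi,\sin\phi)$, let $\cI(k)$ have kernel
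$$\frac14J_0(k|x-y|)=\frac1{8\pi}\int_0^{2\pi}e^{ik\omega_\phi\cdot(x-y)}d\phi .$$
Then $G_0$ is holomorphic and $R_0=G_0\pm i\cI$ for $\pm\Im k>0$. We write $R_0^+(k)=G_0+i\cI$. Restricted to $\Omega$, $R_0$, $G_0$ and $R_0^+$ are Green operators. For $|k|\ge1$ we have the classical estimates \cite{Ag,AH}
\begin{equation}\label{Agmon}
\|R_0(k^2)\|_{L^2(\B)\to L^2(\B)}\le\frac C{|k|},\qquad
\Big\|\int_0^{2\pi}\rho(\phi)e_{k\omega_\phi}d\phi\Big\|_{L^2(\B)}\le\frac{C\|\rho\|_{L^2}}{|k|^{1/2}} .
\end{equation}
The second one extends from real $k$ to $|\Im k|\le1$ by expanding $e^{-\Im k\,\omega_\phi\cdot x}$ in a power series. Thus $\|G_0\|+\|\cI\|\le C/|k|$. Moreover $\cI$ is bounded in trace norm, and the norms of $G_0$ and $R_0$ from $H'$ to $H$ grow at most polynomially.

\begin{lemma}\label{dense}
Let $\Im k\ge0$, $k\neq0$. If $h\in H'$ and $R_0(k^2)h=0$ outside $\overline\Omega$, then $h$ annihilates $Z_{k^2}$. The waves $e_{k\omega}$ span a dense subspace of $Z_{k^2}$.
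\end{lemma}

\begin{proof}
In the first case $R_0h\in H_0^1(\Omega)$ and $h=Q_0R_0h$, which annihilates $Z_{k^2}$. If $h$ annihilates all the $e_{k\omega}$, Graf's addition formula shows that $R_0h$ vanishes outside a disc. It then vanishes on the connected set $\R^2\setminus\overline\Omega$.
\end{proof}

\subsection{Winding numbers}

A loop of invertible operators of the form $1+{\rm compact}$ has a winding number. It is additive and invariant under homotopy, and it is the winding number of the determinant when the latter exists. Loops $1+XY$ and $1+YX$, with $Y$ compact, have the same winding number. If the loop is the boundary value of a holomorphic family, the theorem of Gohberg and Sigal \cite{GS} says that the winding number counts the points inside where the family is not invertible, each with a positive multiplicity. These points are called characteristic values.

For a Green operator $G$, the operator $Q_0GQ_0-Q_0$ and its transpose vanish on $H_0^1$. So it equals $\gamma^TW_G\gamma$ for a bounded operator $W_G:H^{1/2}\to H^{-1/2}$, and $G-R_N=PW_GP^T$. Off the spectra set
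$$E(\lambda,G)=\det\big(1+W_GD(\lambda)\big).$$
By \eqref{TN} and \eqref{fact}, $G$ is admissible if and only if $E\ne0$, and then
\begin{equation}\label{TG}
\langle T_GPg,Pg'\rangle=\langle D(1+W_GD)^{-1}g,g'\rangle .
\end{equation}
Moreover $1+R_NB=Q_0^{-1}Q$. Hence, along a loop of admissible pairs $(\lambda,G)$ in which $\lambda$ describes a positively oriented simple curve avoiding the spectra,
\begin{equation}\label{wind}
\wind(1+GB)=\wind E+\#\{\lambda_j\mbox{ inside}\}-\#\{\lambda_j^0\mbox{ inside}\}.
\end{equation}

\section{The number of states}\label{S3}

Causality is not used in this section.

\begin{proposition}\label{count}
The limit \eqref{excess} exists in $\mathbb Z\cup\{+\infty\}$. If it is finite, there are $X,\varepsilon_0,C>0$ with the following properties. Call a pair $(\lambda,G)$ small if $|\lambda|\ge X$, $G$ is a Green operator at $\lambda$ and $\|G\|\le\varepsilon_0$.

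(a) Every small pair is admissible, and $|\langle T_Gu,v\rangle|\le C\|u\|\,\|v\|$ on $Z_\lambda\times Z_\lambda$.

(b) Along every loop of small pairs in which $\lambda$ winds once around $0$, we have $\wind(1+GB)=\ex$.
\end{proposition}

\begin{proof}
If $\sum e^{-t\lambda_j}$ diverges for some $t>0$, then $\ex=+\infty$. So we assume that it converges for all $t>0$. Then the number $m(x)$ of points of the spectra below $2x$, counted with multiplicity, is $e^{o(x)}$.

\smallskip
{\it Step 1: outside $\Pi$.} Let $\lambda\notin\Pi$ and $\|G\|\le1/(4M)$, so that $\|G-R_N\|\le1/(2M)$. By (H1), \eqref{TN} and Lemma \ref{transfer}, $G$ is admissible and $T_G$ is bounded by $2M$ in the $L^2$ norms.

Write $D=P^T{\bf t}P$, where ${\bf t}$ acts on $L^2(\Omega)$ and $\|{\bf t}\|\le M$. Then $E=\det(1+(G-R_N){\bf t})$. The power series of $\tr\log$ defines a continuous branch of $\log E$, holomorphic along holomorphic families, with
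$$|\log E(\lambda,G)|\le2M\|W_G\|\,\|P(\lambda)\|_{HS}^2 .$$
Take $G=R_0$ and use the $\sigma$-norms with $\sigma^2=|\lambda|$. By \eqref{P}, the function $\Lambda_0(\lambda)=\log E(\lambda,R_0)$ satisfies
\begin{equation}\label{L0}
|\Lambda_0(\lambda)|\le C|\lambda|^{-1/2}\big(|\lambda|/\dist(\lambda,[0,\infty))\big)^3 .
\end{equation}

Now write $E(\lambda)=E(\lambda,G_0)$ and $\log E=\Lambda_0+\Lambda_1$. Let $\lambda=k^2$ with $\Re k$ large, $\Im\lambda\ge L$ and $\Im k\le1$. Since $G_0=R_0-i\cI$, the factorization \eqref{fact} gives
$$\Lambda_1(\lambda)=-\frac i{8\pi}\int_0^{2\pi}\langle T_{R_0}e_{k\omega_\phi},e_{-k\omega_\phi}\rangle\,d\phi+O(1/|k|).$$
So $\Lambda_1$ is bounded there. For $k=s+i$ we have $\|R_0-R_N\|\le1/s$, and Lemma \ref{transfer} gives
\begin{equation}\label{link}
\langle T_{R_0}e_{\zeta_b},e_{-\zeta_{-b}}\rangle=S(\omega,b,s)+O_b(1/s).
\end{equation}
Hence $\Lambda_1((s+i)^2)\to-ic(0)/4$ by dominated convergence. Finally $\Lambda_1(\bar\lambda)=\overline{\Lambda_1(\lambda)}$.

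\smallskip
{\it Step 2: growth inside $\Pi$.} For large $\Re\lambda$, the characteristic values $z$ of $1+G_0B$ lie in $\Pi$ and form a discrete set. By \eqref{wind}, the divisor of the meromorphic function $E(\lambda)$ is $\sum[z]-\sum[\lambda_j]+\sum[\lambda_j^0]$.

For large $x$, choose a disc $\mathbb D$ centred at $x+iL$, with radius in $[20L,21L]$, on whose boundary $\delta(\lambda)\ge1/(Cm(x))$. The function
$$\tilde E(\lambda)=E(\lambda)\prod_{\lambda_j\in\mathbb D}(\lambda-\lambda_j)\prod_{\lambda_j^0\in\mathbb D}(\lambda-\lambda_j^0)^{-1}$$
is holomorphic in $\mathbb D$. Put $K=x^Cm(x)^2=e^{o(x)}$, with $C$ large. Lemma \ref{model}(a) and the maximum principle give $\log|\tilde E|\le K$ in $\mathbb D$, and Step 1 gives $\log|\tilde E|\ge-K$ at the centre.

By Jensen's formula and Landau's lemma \cite[\S3.9]{Ti}, $\tilde E$ has $O(K)$ zeros in the disc of half the radius. In the disc of a quarter of the radius, $\tilde E'/\tilde E$ is the sum of their polar parts and $O(K)$. So there is $x'\in[x,x+1]$ such that $|E'/E|\le CK^2$ on the segment $[x'-iL,x'+iL]$.

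\smallskip
{\it Step 3: a trace formula.} Fix a large $X$ outside the spectra, such that no $z$ has real part $X$. Consider the following loop. Go from $X-iL$ to $X+iL$ with $G=G_0$, deform $G_0$ linearly into $R_0$, return to $X-iL$ along $\partial\Pi$, and deform $R_0$ back into $G_0$. Let $w(X)$ be the winding number of $1+GB$ along it. By \eqref{wind},
$$w(X)=\#\{\lambda_j<X\}-\#\{\lambda_j^0<X\}+\frac1{2\pi i}\Big(\int_{X-iL}^{X+iL}\frac{E'}E\,d\lambda-\big[\log E\big]_{X-iL}^{X+iL}\Big),$$
where the bracket uses the branch of Step 1.

Apply the residue theorem to $e^{-t\lambda}E'/E$ in $\Pi\cap\{\Re\lambda>X\}$, which is allowed by Step 2. Integrate by parts on the two horizontal half-lines, whose union we denote by $\mathcal C$, oriented as $\partial\Pi$. Adding the formula for $w(X)$, we find, as $t\to0$,
$$w(X)+\sum_{\Re z>X}e^{-tz}-\sum_j\big(e^{-t\lambda_j}-e^{-t\lambda_j^0}\big)=\frac t{2\pi i}\int_{\mathcal C}e^{-t\lambda}(\Lambda_0+\Lambda_1)\,d\lambda+o(1).$$

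In the term with $\Lambda_0$ we may replace $\mathcal C$ by $\partial\Pi$, at the cost of $O(t)$. We then deform $\partial\Pi$ into a contour made of an arc of $|\lambda|=1/t$ and two rays $\arg\lambda=\pm\pi/4$. By \eqref{L0} this term is $O(t^{1/2})$. In the term with $\Lambda_1$ we move the half-lines to the curves $\lambda=(s\pm i)^2$. By Step 1 it tends to $\Re c(0)/(4\pi)$.

Since $|\Im z|<L$, the real part of $\sum e^{-tz}$ tends to the number of the $z$, finite or not. Therefore
\begin{equation}\label{trace}
\ex=w(X)+\#\{z:\ \Re z>X\}.
\end{equation}

\smallskip
{\it Step 4: the case $\ex<\infty$.} Increase $X$ so that there is no $z$ with $\Re z\ge X$. Then $\ex=w(X)$. Let $\lambda_0$ lie in the half-strip $\Sigma=\{\Re\lambda\ge X,\ |\Im\lambda|\le L\}$, and let $u,v\in Z_{\lambda_0}$. Put
$$u_\lambda=u+(\lambda-\lambda_0)G_0(\lambda)u\in Z_\lambda,$$
define $v_\lambda$ likewise, and consider the holomorphic function $\varphi(\lambda)=\langle T_{G_0}u_\lambda,v_\lambda\rangle$. On $\partial\Sigma$ we have
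$$|\varphi(\lambda)|\le C|\lambda-\lambda_0+3iL|^2\|u\|\,\|v\| .$$
On the horizontal sides this follows from Step 1. On the vertical side it follows from \eqref{TG}, the identity $D(1+WD)^{-1}=D-D(1+WD)^{-1}WD$, Lemma \ref{model}(a), and the bound $\|P(\lambda_*)g\|\le C\|P(\lambda)g\|$.

We also need a rough bound inside $\Sigma$. For $Y$ of trace class, $\|\det(1+Y)(1+Y)^{-1}\|\le e^{1+\|Y\|_{\rm tr}}$. So \eqref{TG} gives $|\varphi\tilde E|\le C_{u,v}e^{CK}$ on $\partial\mathbb D$, hence in $\mathbb D$. Now $\tilde E$ has no zeros, and Harnack's inequality gives $|\tilde E|\ge e^{-CK}$ in the disc of half the radius. Thus $\log|\varphi|\le e^{o(\Re\lambda)}$. The Phragm\'en--Lindel\"of theorem in $\Sigma$ yields $|\varphi(\lambda_0)|\le C\|u\|\,\|v\|$.

Together with Step 1 and Lemma \ref{transfer}, this proves (a) after a further increase of $X$. For (b), a partition of unity between $G_0$ and $R_0$ gives a continuous choice of a small pair over each $|\lambda|\ge X$. By convexity, all the loops in (b) are then homotopic through small pairs. The loop defining $w$ at a large abscissa becomes one of them when its part on $\partial\Pi$ is moved outwards.
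\end{proof}

\section{Faddeev's solutions}\label{S4}

In this section $\ex<\infty$. For an arc $I$ of the unit circle and $k>0$, let $G_I$ be the Green operator with kernel
$$R_0^+(k)(x,y)-\frac i{4\pi}\int_Ie^{ik\omega_\phi\cdot(x-y)}d\phi .$$
By \eqref{Agmon}, its norm on $L^2(\B)$ is $O(1/k)$. We take $X$ so large that $R_0$, $R_0^+$ and all the $G_I$ are small for $|k|^2\ge X$, and we put $a_0=\sqrt X+1$ and $\cO=\B\setminus\overline\Omega$.

We use the following form of the Phragm\'en--Lindel\"of theorem \cite[\S6.2]{Bo}. Let a function be holomorphic and of exponential type in the upper half-plane, possibly with a half-disc removed, and continuous up to the boundary. If it has type at most $0$ along the imaginary axis, it is bounded by its supremum on the boundary.\subsection{The use of causality}

\begin{lemma}\label{forward}
Let $a\ge a_0$. For $\Im k\ge0$, $|k|\ge2a$, $\lambda=k^2$, $|b|,|b'|\le a$ and all $\omega$,
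$$|\langle T_{R_0}e_{\zeta_b},e_{-\zeta_{b'}}\rangle|+\|e^{-ik\omega\cdot x}R_0T_{R_0}e_{\zeta_b}\|_{L^2(\cO)}\le C_a .$$
\end{lemma}

\begin{proof}
We may take $\omega=(1,0)$. Both quantities are controlled by functions of the form $\langle T_{R_0}e_{\zeta_b},v\rangle$, where $v=e_{-\zeta_{b'}}$, or $v=R_0(e^{-ikx_1}h)$ with $h$ in the unit ball of $L^2(\cO)$. In both cases $v\in Z_\lambda$. By Proposition \ref{count}(a), these functions of $k$ have exponential type, and they are uniformly bounded for real $k$ and for $|k|=2a$. It remains to show that they have type at most $0$ on the imaginary axis.

Let $g,g'$ have supports at distance at least $d>\eta>0$. In the formula
$$\frac1{\lambda_j+s^2}=\frac1{2s}\int_\R e^{-s|t|}\cos(t\sqrt{\lambda_j})\,dt$$
insert a cut-off $\chi\in C_c^\infty(-d,d)$ equal to $1$ for $|t|\le d-\eta$. The part with $\chi$ is $O((1+|\lambda_j|)^{-1})$. After mollifying in $t$, (H2) shows that it does not contribute to $\langle N(-s^2)g,g'\rangle$. In the other part integrate by parts twice. For large $s$ we get
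$$|\langle N(-s^2)g,g'\rangle|\le Cs^2e^{-s(d-\eta)}\|g\|_{L^2}\|g'\|_{L^2}.$$
The same holds for $N_0$, by finite speed of propagation. Cutting $\Gamma$ into finitely many short arcs, we conclude that the norm of $e^{sx_1}D(-s^2)e^{-sx_1}$ on $L^2(\Gamma)$ is $e^{o(s)}$.

Fix $\varepsilon\in(0,1)$, let $\sigma$ be large, and work in the $\sigma$-norms. For $\Im k\ge\varepsilon\sigma$, (H1) and \eqref{P} bound the norm of $D(k^2)$ by $C_\varepsilon\sigma^{-2}(1+|k|/\sigma)^2$. For real $r$, multiplication by $e^{irx_1}$ has norm at most $1+|r|/\sigma$. Apply the Phragm\'en--Lindel\"of theorem, in the half-plane $\Im k\ge\varepsilon\sigma$, to the matrix elements between $L^2$ functions of
$$(1-ik/\sigma)^{-4}\,e^{-i(k-i\varepsilon\sigma)x_1}D(k^2)\,e^{i(k-i\varepsilon\sigma)x_1}.$$
At $k=i\sigma$, with $\tau=(1-\varepsilon)\sigma$, this bounds the norm of $e^{\tau x_1}D(-\sigma^2)e^{-\tau x_1}$ by $C_\varepsilon\sigma^{-2}$.

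Put $|u|_1=\|e^{\tau x_1}u\|_\sigma$ and $|v|_2=\|e^{-\tau x_1}v\|_\sigma$. If $u=P(-\sigma^2)g$, then $\gamma^Tg=Q_0u$, so the $\sigma$-norm of $e^{\tau x_1}g$ is at most $C|u|_1$. The same holds with $-\tau$. Hence the form of $T_{R_N}$ is bounded by $C_\varepsilon\sigma^{-2}|u|_1|v|_2$. On the other hand,
$$\Re\langle Q_0(-\sigma^2)e^{\mp\tau x_1}u,e^{\pm\tau x_1}\bar u\rangle=\|\nabla u\|^2+(\sigma^2-\tau^2)\|u\|^2,$$
and likewise on $\R^2$. So $R_N$ and $R_0$ are bounded by $C_\varepsilon$ in the weighted norms. Lemma \ref{transfer}(b) now gives $|\langle T_{R_0}u,v\rangle|\le|u|_1|v|_2$ for large $\sigma$. For $u=e_{\zeta_b}$ and our choices of $v$, the right side is at most $C_\varepsilon\sigma^2e^{C\varepsilon\sigma}$. Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Exceptional points}

For $a\in\R$ and $\lambda\notin[0,\infty)$, Faddeev's Green operator is $G_{\omega,a}=R_0(\lambda)-\cJ_{\omega,a}$, where $\cJ_{\omega,a}$ has kernel
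\begin{equation}\label{J}
\frac i{4\pi}\int_{-|a|}^{|a|}e^{i\zeta_b\cdot(x-y)}\frac{db}{p_b}.
\end{equation}
Note that $G_{\omega,a}^T=G_{-\omega,a}$.

Take the Fourier transform in the direction $\omega^\perp$, with dual variable $b$. For $|b|>|a|$ the operator is the free resolvent. For $|b|<|a|$ its kernel is $1_{r<0}\sin(p_br)/p_b$, where $r=\omega\cdot(x-y)$, and this is entire in $\lambda$. Hence $G_{\omega,a}$ is holomorphic in $\lambda\notin[a^2,\infty)$, that is, in the variable $p=p_a\in\C_+$.

For $a>0$, \eqref{J} shows that it is norm continuous up to real $p$. If $\omega=\omega_\theta$, $p=k\cos\alpha$ and $a=k\sin\alpha$ with $0<\alpha<\pi$, its boundary value is $G_I$ with $I=(\theta-\alpha,\theta+\alpha)$.

The function $e^{-ip\omega\cdot x}G_{\omega,a}e^{ip\omega\cdot x}$ is bounded for large $|p|$, as one sees from its kernel. So the maximum principle gives
\begin{equation}\label{SU}
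\|e^{-ip\omega\cdot x}G_{\omega,a}e^{ip\omega\cdot x}\|\le C/|a|,\qquad |a|\ge1,\quad p\in\C_+ .
\end{equation}

When $G=G_{\omega,a}$ is admissible, we set
\begin{equation}\label{defPsi}
\Psi=e_{\zeta_a}-GT_Ge_{\zeta_a}\ \mbox{ on }\R^2,\qquad t(\omega,a,p)=\langle T_Ge_{\zeta_a},e_{-\zeta_{-a}}\rangle .
\end{equation}
Since $B$ is symmetric, $T_G^T=T_{G^T}$. This gives the reciprocity relation
\begin{equation}\label{recip}
t(-\omega,-a,p)=t(\omega,a,p).
\end{equation}

Let $a$ stay in a bounded set and let $|p|$ be large. By Lemma \ref{forward}, $\cJ T_{R_0}$ acts on the superpositions $\int_{-|a|}^{|a|}\rho(b)e_{\zeta_b}\,db/p_b$ with norm $O(1/|p|)$, measured by $\sup|\rho|$. Its range consists of such superpositions. Hence, by \eqref{fact} and a Neumann series, $R_0-r\cJ$ is admissible for $0\le r\le1$, and
\begin{equation}\label{large}
t=\langle T_{R_0}e_{\zeta_a},e_{-\zeta_{-a}}\rangle+O(1/|p|)=O(1),\qquad \|e_{-\zeta_a}\Psi\|_{L^2(\cO)}=O(1).
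\end{equation}

\begin{proposition}\label{exceptional}
For $|a|\ge a_0$ and every $\omega$, the family $1+G_{\omega,a}B$ has exactly $\ex$ characteristic values $p\in\C_+$, counted with multiplicity. In particular $\ex\ge0$. If $\ex=0$, then $t$ is a bounded holomorphic function of $p\in\C_+$, and
\begin{equation}\label{ext}
\|e_{-\zeta_a}\Psi-1\|_{L^2(\cO)}\le C/|a|,\qquad p\in\C_+ .
\end{equation}
\end{proposition}

\begin{proof}
Let $p$ describe the boundary of a large half-disc. On the diameter, the pairs $(p^2+a^2,G_{\omega,a})$ are small. On the arc we deform $G_{\omega,a}$ into $R_0$ through the admissible operators $R_0-r\cJ$, which are small at the two ends of the arc. The result is a loop of small pairs in which $\lambda=p^2+a^2$ winds once around $0$. Its winding number is $\ex$, by Proposition \ref{count}(b), and the first assertion follows.

If $\ex=0$, then $t$ and $e_{-\zeta_a}\Psi$ are holomorphic in $\C_+$, continuous up to $\R$, and bounded by \eqref{large}. For real $p$ and $h\in L^2(\cO)$ we have $G^Th\in Z_\lambda$, so that
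$$|\langle T_Ge_{\zeta_a},G^Th\rangle|\le C\|G^Th\|\le C\|h\|_{L^2(\cO)}/|a| .$$
The maximum principle gives \eqref{ext}.
\end{proof}

\subsection{Decay of the amplitude}

\begin{proposition}\label{decay}
If $\ex=0$, then $|t(\omega,a,p)|\le C|a|^{-\nu}$ for $|a|\ge a_0$, $p\in\C_+$ and all $\omega$.
\end{proposition}

\begin{proof}
For real $k\ge a_0$ put
$$h_I(\phi',\phi)=\langle T_{G_I}e_{k\omega_\phi},e_{-k\omega_{\phi'}}\rangle,\qquad f=h_\emptyset .$$
By Proposition \ref{count}(a) and \eqref{Agmon}, $h_I$ is bounded, and its $L^2$ norm in either variable is $O(k^{-1/2})$. By \eqref{fact},
\begin{equation}\label{hf}
h_I(\phi',\phi)=f(\phi',\phi)+\frac i{4\pi}\int_If(\phi',\phi'')\,h_I(\phi'',\phi)\,d\phi'' .
\end{equation}
In particular $h_I-f=O(1/k)$.

Since $R_0^+(k)$ is small in a strip, $f$ extends to a bounded holomorphic function of $k$ there. Differentiating the plane waves in the angles, we see that $f$ is $O(k)$-Lipschitz in $(k,\phi,\phi')$. The integral operator in \eqref{hf} has norm $O(k^{-1/2})$ on $L^\infty$, and we may assume that this is at most $1/2$. So $h_I$ is $O(k)$-Lipschitz in these variables and in the endpoints of $I$.

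By \eqref{recip} we may take $a>0$. Let $F(p)=t(\omega_\theta,a,p)$. For real $p$, with $k,\alpha,I$ as above, \eqref{recip} gives
$$F(p)=h_I(\theta-\alpha,\theta+\alpha),\qquad F(-p)=h_{I^c}(\theta-\alpha,\theta+\alpha).$$
So $r(p)=F(p)-F(-p)$ is $O(1/k)$ and $O(k)$-Lipschitz. Let $\mathcal Cr$ be its Cauchy integral. The functions $F-\mathcal Cr$ in $\C_+$ and $F(-\cdot)-\mathcal Cr$ in $\C_-$ have the same boundary values. They therefore form a bounded entire function, which is a constant. Let $p\to\infty$ along $p^2+a^2=(s+i)^2$. By \eqref{large}, \eqref{link} and (H3), the constant is $c(-2a\omega^\perp)$. Hence, for real $p$,
\begin{equation}\label{disp}
F(p)=c(-2a\omega^\perp)+\frac12r(p)+\frac1{2\pi i}\,{\rm p.v.}\!\int_\R\frac{r(p')}{p'-p}\,dp' .
\end{equation}

Put $d=1+k|\omega_\phi-\omega_{\phi'}|$, and suppose that $|f|\le Cd^{-\kappa}$ for all $k\ge a_0$, for some $\kappa\in[0,\nu]$. This is true for $\kappa=0$. In \eqref{hf}, one of the two factors under the integral has its own $d$ at least half that of $(\phi',\phi)$, and the other has $L^1$ norm $O(k^{-1/2})$. Therefore
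$$\sup d^\kappa|h_I-f|\le Ck^{-1/2}\big(\sup d^\kappa|f|+\sup d^\kappa|h_I|\big).$$
Absorbing the last term for large $k$, we obtain $|h_I-f|\le Ck^{-1/2}d^{-\kappa}$.

For the pair $(\theta-\alpha,\theta+\alpha)$ we have $d=1+2a$, so $|r|\le Ck^{-1/2}a^{-\kappa}$. In \eqref{disp}, use the Lipschitz bound for $|p'-p|<k^{-\kappa-2}$ and the bound just obtained elsewhere. Since $k\ge a$,
$$|F(p)-c(-2a\omega^\perp)|\le Ca^{-\kappa}k^{-1/2}\log k\le Ca^{-\kappa-1/3}.$$
Every pair of angles with $d\ge1+2a_0$ is of the form $(\theta-\alpha,\theta+\alpha)$ for some $a\ge a_0$. So the hypothesis holds with $\kappa$ replaced by $\min(\kappa+1/3,\nu)$. After finitely many steps we get $|F|\le Ca^{-\nu}$ on $\R$, hence in $\C_+$.
\end{proof}

\section{A local potential at each large energy}\label{S5}

\begin{proposition}\label{fixed}
Assume that $\ex=0$. There are $R,C>0$ such that, for each $\lambda\in\C$ with $|\lambda|\ge R$, we have $B(\lambda)\sim V_\lambda$ for some complex function $V_\lambda$ on $\R^2$, supported in $\overline\Omega$, with $\|V_\lambda\|_{W^{1,\infty}}\le C$.
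\end{proposition}

\begin{proof}
Fix first $\lambda\notin[0,\infty)$ with $|\lambda|$ large. We regard $\Psi$ and $t$ as functions of $(\theta,a)\in S^1\times\R$, where $\omega=\omega_\theta$ and $p=p_a$. They are defined everywhere, by Proposition \ref{exceptional} for $|a|\ge a_0$ and by \eqref{large} for $|a|\le a_0$. Moreover $|t|\le C(1+|a|)^{-\nu}$, uniformly in $\lambda$. Since $\nu>3$ and $|p_a|^2\ge\big||\lambda|-a^2\big|$, we have
\begin{equation}\label{int}
\int_\R(1+|a|)^{2-\nu}\,\frac{|\lambda|^{1/2}+|a|}{|p_a|}\,da\le C ,
\end{equation}
also uniformly in $\lambda$.

\smallskip
{\it Step 1: the $\bar\partial$ equation.} The vector field $\mathcal D=p_a\partial_a-\partial_\theta$ annihilates $\zeta_a$. In \eqref{J} we have $\partial_\theta\zeta_b=p_b\partial_b\zeta_b$, and it follows that $\mathcal D\cJ$ has kernel $\frac i{2\pi}\sgn(a)e^{i\zeta_{-a}\cdot(x-y)}$. Differentiating $\Psi=e_{\zeta_a}-GB\Psi$, we obtain
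\begin{equation}\label{dbarPsi}
\mathcal D\Psi(\theta,a)=\frac i{2\pi}\sgn(a)\,t(\theta,a)\,\Psi(\theta,-a).
\end{equation}
Since $\Psi$ is continuous at $a=0$, this holds in the sense of distributions on $S^1\times\R$. For $\mu=e_{-\zeta_a}\Psi$ it reads
\begin{equation}\label{dbar}
\mathcal D\mu=\mathcal M_x\mu,\qquad(\mathcal M_x\mu)(\theta,a)=\frac i{2\pi}\sgn(a)\,t(\theta,a)\,e^{-2ia\omega^\perp\cdot x}\mu(\theta,-a).
\end{equation}

We now solve \eqref{dbar} for every $x\in\R^2$, in the space $\mathcal X$ of bounded continuous functions of $a$ with values in $L^2(S^1)$. Put $\varrho(a)=p_a+ia$. Then $\varrho'/\varrho=i/p_a$ has positive real part and $\varrho(a)\varrho(-a)=\lambda$. So $|\varrho|$ increases from $0$ to $\infty$.

In terms of Fourier coefficients in $\theta$, the equation $\mathcal D\mu=F$ is $(\varrho^{-n}\mu_n)'=\varrho^{-n}F_n/p_a$. Define
$$(\mathcal KF)_n(a)=\begin{cases}\displaystyle-\int_a^\infty\Big(\frac{\varrho(a)}{\varrho(b)}\Big)^nF_n(b)\frac{db}{p_b},&n\ge0,\\[3mm]
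\displaystyle\phantom{-}\int_{-\infty}^a\Big(\frac{\varrho(a)}{\varrho(b)}\Big)^nF_n(b)\frac{db}{p_b},&n<0.\end{cases}$$
All the multipliers have modulus at most $1$. A function $\mu\in\mathcal X$ solves \eqref{dbar}, with $\mu_0(+\infty)=\beta$, if and only if $\mu=\beta+\mathcal K\mathcal M_x\mu$. By \eqref{int}, $\mathcal K\mathcal M_x$ is of class $C^2$ in $x$, and it has norm $O(|\lambda|^{-1/2})$ on $\mathcal X$, as do its derivatives up to order two. So the solution exists and is unique for each $\beta$. From now on $\mu$ denotes the solution with $\beta=1$. It is of class $C^2$ in $x$, with $\mu-1=O(|\lambda|^{-1/2})$ in $C^2_b(\R^2;\mathcal X)$. We put $F=\mathcal M_x\mu$.

\smallskip
{\it Step 2: the limit at $a=-\infty$.} As $a\to-\infty$, $\mu$ tends in $L^2(S^1)$ to a number $\beta_-(x)$ close to $1$. Let $I(a)=\int\mu(\theta,a)\mu(\theta+\pi,a)\,d\theta$. The equations for the Fourier coefficients give
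$$p_aI'(a)=\frac i\pi\sgn(a)\int t(\theta,a)\,e^{-2ia\omega^\perp\cdot x}\mu(\theta,-a)\,\mu(\theta+\pi,a)\,d\theta .$$
Change $(\theta,a)$ into $(\theta+\pi,-a)$ and use \eqref{recip}. This shows that $I'$ is odd. Hence $\beta_-^2=1$, and so $\beta_-=1$. Consequently, in the formula for $\mathcal KF$, the coefficient $n=0$ may be computed from either line.

\smallskip
{\it Step 3: the Schr\"odinger equation.} Using the monotonicity of $|\varrho|$ and Step 2, we find, for $|\alpha|\le2$ and both signs,
$$|\varrho(\pm a)|\,\|\partial_x^\alpha(\mu-1)(a)\|_{L^2(S^1)}\le\int_\R|\varrho(\pm b)|\,\|\partial_x^\alpha F(b)\|_{L^2(S^1)}\frac{db}{|p_b|}\le C .$$
By dominated convergence, as $a\to+\infty$,
$$e^{i\theta}\varrho(a)(\mu-1)\longrightarrow m_\lambda(x):=\int_\R\varrho(b)F_{-1}(b)\frac{db}{p_b},$$
and the same holds for the derivatives in $x$ up to order two. By \eqref{int}, $m_\lambda$ is bounded in $C^2$, uniformly in $\lambda$. With $\partial=\frac12(\partial_1-i\partial_2)$, put $V_\lambda=2i\partial m_\lambda$.

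We have $\zeta_a\cdot\nabla=e^{i\theta}\varrho(a)\partial+e^{-i\theta}\varrho(-a)\bar\partial$. Therefore $\tilde\mu=(-\Delta-2i\zeta_a\cdot\nabla)\mu$ belongs to $\mathcal X$ and tends to $-V_\lambda(x)$ as $a\to+\infty$. It also solves \eqref{dbar}, because the coefficients of \eqref{dbarPsi} do not depend on $x$. By uniqueness $\tilde\mu=-V_\lambda\mu$. In other words, $\psi=e_{\zeta_a}\mu$ satisfies
$$(-\Delta+V_\lambda-\lambda)\psi=0\qquad\mbox{in }\R^2 .$$

\smallskip
{\it Step 4: identification.} By \eqref{ext}, $e_{-\zeta_a}\Psi$ is a bounded continuous function of $a$ with values in $L^2(S^1\times\cO)$, and it tends to $1$ as $a\to+\infty$. It solves \eqref{dbar}. The contraction of Step 1 works in this space as well, so $\psi=\Psi$ in $\cO$. As $\B$ is arbitrary, this holds outside $\overline\Omega$. There $\Psi$ solves the free equation and $\mu\ne0$ in $\mathcal X$, so $V_\lambda=0$ outside $\overline\Omega$.

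Take $a=0$ and write $\lambda=k^2$ with $\Im k>0$. For almost every $\omega$, the function $\psi-e_{k\omega}$ equals $-R_0T_{R_0}e_{k\omega}$ outside $\overline\Omega$. So it lies in $H^1(\R^2)$ and equals $-R_0V_\lambda\psi$ everywhere. For large $|\lambda|$ the operator $1+R_0V_\lambda$ is invertible, by \eqref{Agmon}. Thus
$$R_0\big(T_{R_0}e_{k\omega}-V_\lambda(1+R_0V_\lambda)^{-1}e_{k\omega}\big)=0\qquad\mbox{outside }\overline\Omega .$$
Lemma \ref{dense} now gives $B(\lambda)\sim V_\lambda$.

Finally, for large $\lambda>0$, let $V_\lambda$ be a uniform limit of a sequence $V_{\lambda+i\varepsilon}$ with $\varepsilon\to0^+$. The operator $R_0^+$ is admissible for both $B(\lambda)$ and $V_\lambda$. The two forms agree on plane waves by continuity, and hence on $Z_\lambda\times Z_\lambda$ by Lemma \ref{dense}.
\end{proof}

\section{Proof of the main results}\label{S6}

\subsection{Independence of the energy}

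\begin{proposition}\label{const}
Assume that $\ex=0$. Then $V_\lambda$ is real and does not depend on $\lambda$.
\end{proposition}

\begin{proof}
We show that $\lambda\mapsto V_\lambda$ extends to an entire function. Identify $x$ with $z=x_1+ix_2$, and let $\partial^{-1}$ and $\bar\partial^{-1}$ be the Cauchy transforms on $\B$. For $y\in\overline\Omega$, $r\in[0,1]$ and $\tau>0$, put
$$\Phi=\tau\big(r(z-y)^2-(1-r)z\big),\qquad e=e^{\Phi-\bar\Phi},\qquad
\cG=-\tfrac14e^{\Phi}\,\bar\partial^{-1}\,\bar e\,\partial^{-1}e^{-\bar\Phi}.$$
Both $\cG$ and $\cG^T$ are right inverses of $-\Delta$ in $\B$.

The Cauchy transforms are compact on $L^2(\B)$. The phase $\Im\Phi/\tau$ ranges over a compact family of functions with at most one critical point, so $e$ tends weakly to $0$ as $\tau\to\infty$, uniformly in $(y,r)$. Hence, on $L^2(\B)$,
\begin{equation}\label{weak}
\|\bar\partial^{-1}\bar e\,\partial^{-1}\|\to0,\qquad\|\partial^{-1}e\,q\,\bar\partial^{-1}\|\to0,
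\end{equation}
uniformly in $(y,r)$ and for $q$ in a bounded set of Lipschitz functions. In particular the norm of $\cG$ on $L^2(\B,|e^{-\Phi}|^2dx)$ tends to $0$.

Let $\chi\in C_c^\infty(\B)$ be equal to $1$ near $\overline\Omega$, and fix $R'>R$. For large $\tau$,
$$\cG(\lambda)=(1-\lambda\cG\chi)^{-1}\cG$$
restricts to a Green operator at $\lambda$. It is holomorphic for $|\lambda|\le R'$, and its weighted norm tends to $0$.

\smallskip
{\it Step 1: $\cG(\lambda)$ is admissible for all $|\lambda|\le R'$.} On the circle $|\lambda|=R'$ we have $B(\lambda)\sim V_\lambda$, with $V_\lambda$ uniformly bounded. So on this circle every Green operator whose norm is small in some weighted $L^2$ space is admissible. This applies to $\cG(\lambda)$ for all $r\in[0,1]$.

For $r=0$ the weight is $e^{\tau x_1}$. Take $\omega=(1,0)$ and $a=\tau$, so that $p=i\tau+O(1/\tau)$. By \eqref{SU}, Faddeev's operator $G_{\omega,\tau}$ is small for the same weight, and so is the segment joining it to $\cG(\lambda)$. Thus, on the circle, $1+\cG(\lambda)B$ with $r=1$ is homotopic to $1+G_{\omega,\tau}B$. The latter is holomorphic and invertible in the disc, by Proposition \ref{exceptional}. The common winding number is therefore $0$, which proves the claim.

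\smallskip
{\it Step 2: Bukhgeim's formula.} Let $r=1$, so that $e=\exp(4i\tau(x_1-y_1)(x_2-y_2))$. For a Lipschitz function $q$ with compact support in $\B$, put $\mathcal A(q)=\langle q(1+\cG q)^{-1}e^\Phi,e^{-\bar\Phi}\rangle$. We claim that
\begin{equation}\label{Buk}
\mathcal A(q)=\int e\,q\,dx+O(\tau^{-3/2}),
\end{equation}
uniformly in $y$ and for $q$ bounded in $W^{1,\infty}$.

To estimate $\int eqv$ for $v\in H^1(\R^2)$, cut off smoothly a disc of radius $\eta$ around $y$, and integrate by parts once outside it. Since $H^1\subset L^4$, the result is at most $C(\eta^{3/2}+\tau^{-1}\eta^{-1/2})\|v\|_{H^1}$. With $\eta=\tau^{-1/2}$, this shows that $\partial^{-1}(eq)$ and $\bar\partial^{-1}(eq)$ are $O(\tau^{-3/4})$ in $L^2(\B)$.

Write $(1+\cG q)^{-1}e^\Phi=e^\Phi\mu$ and $w=\partial^{-1}(eq\mu)$. Then $\mu=1+\frac14\bar\partial^{-1}(\bar ew)$, and
$$w=\partial^{-1}(eq)+\tfrac14\partial^{-1}eq\,\bar\partial^{-1}(\bar ew),\qquad
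\mathcal A(q)=\int eq-\frac14\int_\B\bar e\,w\;\bar\partial^{-1}(eq).$$
By \eqref{weak}, $w=O(\tau^{-3/4})$ in $L^2(\B)$, and \eqref{Buk} follows.

\smallskip
{\it Step 3: conclusion.} The functions $u_\lambda=(1-\lambda\cG\chi)^{-1}e^\Phi$ and $v_\lambda=(1-\lambda\cG^T\chi)^{-1}e^{-\bar\Phi}$ belong to $Z_\lambda$. By Step 1,
$$U_\tau(y,\lambda)=\frac{2\tau}\pi\langle T_{\cG(\lambda)}u_\lambda,v_\lambda\rangle$$
is holomorphic in $|\lambda|\le R'$ and continuous in $y$. Its definition does not involve $R'$.

For $R\le|\lambda|\le R'$ we may compute it with $V_\lambda$ in place of $B(\lambda)$. The resolvent identity and \eqref{Buk} give
$$U_\tau=\frac{2\tau}\pi\big(\mathcal A(V_\lambda-\lambda\chi)-\mathcal A(-\lambda\chi)\big)=\frac{2\tau}\pi\int e\,V_\lambda\,dx+O(\tau^{-1/2}).$$
As a function of $y$, the main term is obtained from $V_\lambda$ by the Fourier multiplier $e^{-i\xi_1\xi_2/(4\tau)}$. So $U_\tau(\cdot,\lambda)\to V_\lambda$ in $L^2(\Omega)$, uniformly for $R\le|\lambda|\le R'$.

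By the maximum principle, $U_\tau$ converges in the whole disc $|\lambda|\le R'$. Since $R'$ is arbitrary, the limit is an entire function with values in $L^2(\Omega)$, equal to $V_\lambda$ for $|\lambda|\ge R$. It is bounded, hence equal to a constant $V$.

Finally, $B(-R)$ is real, so we also have $B(-R)\sim\overline V$. The computation above then gives $U_\tau(\cdot,-R)\to\overline V$. Thus $V$ is real.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}\label{S62}

Theorem \ref{T1} follows from Propositions \ref{count} and \ref{exceptional}.

\smallskip
{\it Necessity in Theorem \ref{T2}.} Let $V$ be real and bounded. We have $D=P^TV(1+R_NV)^{-1}P$, which gives (H1) with $M=2\|V\|_\infty+1$. For $\lambda=(s+i)^2$ we have $\|R_N\|\le1/(2s)$, so
\begin{equation}\label{Iso}
S(\omega,b,s)=\widehat V(-2b\,\omega^\perp)+O(1/s).
\end{equation}
This is (H3) when $V\in\mathcal P_\nu$. Condition (H2) is the finite speed of propagation for $\partial_t^2+A_V$. By Duhamel's formula,
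$$\tr(e^{-tA_V}-e^{-tA_0})=-t\tr(Ve^{-tA_0})+O(t)\longrightarrow-\frac1{4\pi}\int V,$$
so that $\ex=0$.

\smallskip
{\it Sufficiency.} Assume (H1)--(H3) and $\ex=0$. By Propositions \ref{fixed} and \ref{const}, there is a real Lipschitz function $V$, supported in $\overline\Omega$, with $B(\lambda)\sim V$ for all $|\lambda|\ge R$. Taking $G=R_N$ and using \eqref{TN}, we find that $N(\lambda)$ is the Neumann-to-Dirichlet map of $-\Delta+V-\lambda$ for large non-real $\lambda$. By analytic continuation this holds for all $\lambda$. Then \eqref{Iso} gives $\widehat V=c$, so $V\in\mathcal P_\nu$.

It remains to check the multiplicities. Suppose that the $\psi_j$ with $\lambda_j=\lambda$ are linearly dependent. By Lemma \ref{model}(b), there is a non-zero $u\in H_0^1$ with $Q(\lambda)u=0$. Every Green operator satisfies $GQ_0u=u$ on $H_0^1$, so $(1+GB)u=0$. This contradicts Proposition \ref{exceptional} when $a^2>\lambda$. Hence these $\psi_j$ are independent.

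The traces of an orthonormal basis of $\ker(A_V-\lambda)$ are also independent, by unique continuation. The two real families give the same residue $\sum\psi_j\otimes\psi_j$ of $N$ at $\lambda$. So they have the same number of elements and differ by an orthogonal matrix. Changing the basis of each eigenspace accordingly, we see that the candidate is a sequence of boundary spectral data of $A_V$. \qed

\subsection{Proof of Corollary \ref{C1}}

The identity $D=P^TK(1+R_NK)^{-1}P$ gives (H1). The constant function $B(\lambda)=K$ has the properties listed in Lemma \ref{model}(b), so we may use it in Section \ref{S3}. The operator $1+rGK$ is invertible for $0\le r\le1$ as soon as $\|G\|\,\|K\|<1$. Hence, for large $X$, both terms on the right of \eqref{trace} vanish. So $\ex=0$, and Theorem \ref{T2} applies.

If $K-V$ is compact, then (H3) holds with $c=\widehat V$, because $e_{\zeta_b}$ tends weakly to $0$ in $L^2(\Omega)$ as $s\to\infty$. The local potential given by Theorem \ref{T2} is then $V$. \qed

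\end{document}
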